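\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Killed Bessel process: a coupling proof]{A coupling proof of the sharp
density estimates for the Bessel process killed at a positive level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided estimates, due to Bogus and Ma{\l}ecki,
for the transition density of the Bessel process of index $\mu\neq0$ killed at
a level $a>0$. A coupling of three-dimensional Bessel bridges moves both space
variables away from the boundary, and a supermartingale shows that, once they
are there, killing removes at most half of the density. One argument covers
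all $t>0$ and $x,y>a$.
\end{abstract}

\maketitle

\section{Introduction}

A Bessel process $R$ of index $\mu\neq0$, killed at the origin if it gets
there, has the transition density
\begin{equation}\label{eq:free}
p^{(\mu)}(t,x,y)=\frac yt\left(\frac yx\right)^{\mu}
\exp\left(-\frac{x^2+y^2}{2t}\right)I_{|\mu|}\left(\frac{xy}t\right),
\qquad t,x,y>0,
\end{equation}
relative to Lebesgue measure. If it is killed instead at the time $T_a$ of its
first visit to $a>0$, the density becomes, by Hunt's formula,
\begin{equation}\label{eq:hunt}
p_a^{(\mu)}(t,x,y)=p^{(\mu)}(t,x,y)
-\ex_x^{(\mu)}\big[T_a<t;\ p^{(\mu)}(t-T_a,a,y)\big],\qquad x,y>a.
\end{equation}
This note contains a new proof of the following theorem of Bogus and
Ma{\l}ecki \cite{BM1}.

\begin{theorem}\label{thm:main}
If $\mu\neq0$, then for all $a>0$, $x,y>a$ and $t>0$,
\begin{equation}\label{eq:main}
p_a^{(\mu)}(t,x,y)\stackrel{\mu}{\approx}
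\left[1\wedge\frac{(x-a)(y-a)}t\right]
\left(1\wedge\frac{xy}t\right)^{|\mu|-\frac12}
\left(\frac yx\right)^{\mu+\frac12}
\frac1{\sqrt t}\exp\left(-\frac{(x-y)^2}{2t}\right).
\end{equation}
\end{theorem}

The symbol $\stackrel{\mu}{\approx}$ says that the quotient of the two sides
lies between two positive constants determined by $\mu$ alone.

The proof in \cite{BM1} has to control the cancellation in \eqref{eq:hunt}. It
treats large and small values of $xy/t$ by different methods and subdivides
both ranges further. Its inputs include the sharp bounds for the density of
$T_a$ from \cite{BMR} and Laforgia's inequalities for ratios of Bessel
functions \cite{Laforgia}. Related methods were later applied to the index
$\mu=0$ \cite{BM2}, to the interval $(0,1)$ \cite{MSZ}, and to the asymptotics
as $xy/t\to\infty$ \cite{Bogus}. We know of no other earlier proof of
Theorem~\ref{thm:main} in the full range.

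The argument below needs neither the subdivision nor those inputs. We write
$p_a^{(\mu)}$ as a product instead of a difference. One factor is explicit and
contains the boundary term and the Gaussian term of \eqref{eq:main}. The other,
$F_a(x,y)$, is the mean of a monotone functional of a three-dimensional Bessel
bridge. The main observation is that
\[
F_a(x,y)\quad\text{lies between}\quad F_0(x,y)\quad\text{and}\quad
F_a(x+h,y+h)\qquad\text{for every }h>0.
\]
The first bound involves no barrier. The second hardly feels the barrier when
$h$ is a large multiple of $a$. Both can therefore be read off from
\eqref{eq:free}, and they have the same order.

The tools themselves are known. The change of measure behind the product
formula is used in \cite{BM1,Bogus,MSZ}, with deterministic bounds on the
exponential functional. The ordering of bridges in Lemma~\ref{lem:coupling} is
a form of the monotonicity of a Brownian bridge above a wall with respect to
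the wall and the endpoints; see Corwin and Hammond
\cite[Lemmas 2.6 and 2.7]{CH}. We prove it by driving the bridges with a common
Brownian motion, a standard device applied to Bessel processes and bridges in,
for example, \cite[Section~4]{BBHR}. The supermartingale in
Proposition~\ref{prop:far} is suggested by the scale function $-r^{-2\mu}$ and
by Pitman and Yor's description of Bessel bridges through time inversion
\cite{PY}. What this note adds is the two-sided comparison above and its use
to obtain \eqref{eq:main}.

Section~\ref{sec:prelim} collects the textbook facts that we need and derives
the product formula. Section~\ref{sec:far} deals with points far from the
boundary. Section~\ref{sec:all} contains the coupling and the deduction of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The time $t>0$ is arbitrary but fixed, and no constant depends on it. We put
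$\gamma=(\mu^2-1/4)/2$ and $p_0^{(\mu)}=p^{(\mu)}$, and we write
\[
g(t,x,y)=\frac1{\sqrt{2\pi t}}\exp\left(-\frac{(x-y)^2}{2t}\right).
\]

\subsection{Modified Bessel function}
Let $\mu>0$. The function $I_\mu$ is smooth and positive on $(0,\infty)$, and
\begin{equation}\label{eq:Idiff}
\big(z^{-\mu}I_\mu(z)\big)'=z^{-\mu}I_{\mu+1}(z).
\end{equation}
It is asymptotic to $(z/2)^\mu/\Gamma(\mu+1)$ at zero and to
$e^z/\sqrt{2\pi z}$ at infinity, and $I_{1/2}(z)=\sqrt{2/(\pi z)}\sinh z$; see
\cite[Chapter VII]{Erdelyi}. Hence $\phi_\mu(z)=\sqrt{2\pi z}\,e^{-z}I_\mu(z)$
satisfies
\begin{equation}\label{eq:phi}
\phi_\mu(z)\stackrel{\mu}{\approx}(1\wedge z)^{\mu+1/2},\qquad
\phi_{1/2}(z)=1-e^{-2z},\qquad z>0.
\end{equation}
In this notation \eqref{eq:free} reads, for every $\mu\neq0$,
\begin{equation}\label{eq:free2}
p^{(\mu)}(t,x,y)=\left(\frac yx\right)^{\mu+1/2}g(t,x,y)\,
\phi_{|\mu|}\left(\frac{xy}t\right).
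\end{equation}

\subsection{Bessel processes and their bridges}
A general reference is \cite[Chapter XI, \S1 and \S3]{RY}. Under its law
$\pr_x^{(\mu)}$ the Bessel process starts at $x>0$ and solves
$dR_s=dB_s+(\mu+\frac12)R_s^{-1}ds$ up to time $T_0$, where $B$ is a Brownian
motion. For $\mu>0$ we have $T_0=\infty$ a.s. If $\mathbf W_x$ is the law of
Brownian motion started at $x$, Girsanov's theorem gives
\begin{equation}\label{eq:ac}
d\pr_x^{(\mu)}=\left(\frac{R_t}x\right)^{\mu+1/2}
\exp\left(-\gamma\int_0^t\frac{ds}{R_s^2}\right)d\mathbf W_x
\qquad\text{on }\mathcal F_t\cap\{T_0>t\},
\end{equation}
where $\mathcal F_t=\sigma(R_s:s\le t)$. By \eqref{eq:phi} and
\eqref{eq:free2}, $p^{(\mu)}(s,a,y)$ is bounded for $0<s\le t$ and $y$ in a
compact subset of $(a,\infty)$. Dominated convergence in \eqref{eq:hunt} thus
shows that $p_a^{(\mu)}(t,x,y)$ is continuous in $y>a$. \emph{It is therefore
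enough to prove our bounds on $p_a^{(\mu)}(t,x,y)$ for almost every $y$, with
$a$, $t$ and $x$ fixed.}

Let $\mu>0$ and $x,y>0$. The \emph{bridge} $(X_s)_{0\le s\le t}$ of index $\mu$
from $x$ to $y$ is the process $R$ under $\pr_x^{(\mu)}$ conditioned on
$R_t=y$. Its paths are continuous and positive. Since
$y^{-2\mu-1}p^{(\mu)}(t,x,y)$ is symmetric in $x$ and $y$, the reversed process
$(X_{t-s})$ is the bridge from $y$ to $x$. On $\mathcal F_s$, $s<t$, the law of
the bridge has density $p^{(\mu)}(t-s,R_s,y)/p^{(\mu)}(t,x,y)$ with respect to
$\pr_x^{(\mu)}$. By Girsanov's theorem and \eqref{eq:Idiff}, it solves
\begin{equation}\label{eq:sde}
dX_s=dB_s+b_\mu(t-s,X_s,y)\,ds,\qquad X_0=x,\quad 0\le s<t,
\end{equation}
with the drift
\begin{equation}\label{eq:drift}
b_\mu(\tau,r,y)=\frac{\mu+1/2}r+\partial_r\log p^{(\mu)}(\tau,r,y)
=\frac{\mu+1/2}r-\frac r\tau
+\frac y\tau\,\frac{I_{\mu+1}(ry/\tau)}{I_\mu(ry/\tau)}.
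\end{equation}
The drift is smooth for $\tau,r>0$, so pathwise uniqueness holds. By the
Yamada--Watanabe theorem, for any given Brownian motion $B$ equation
\eqref{eq:sde} has a unique positive solution on $[0,t)$, and this solution has
the law of the bridge.

We fix one Brownian motion $B$ and denote by $\rho^{x,y}$ the solution of
\eqref{eq:sde} with index $1/2$. This is the three-dimensional Bessel bridge
from $x$ to $y$. For $x,y>a\ge0$ define
\begin{equation}\label{eq:F}
F_a(x,y)=\ex\exp\left(-\gamma\int_0^t
\frac{ds}{\big(a+\rho_s^{x-a,\,y-a}\big)^2}\right)\in(0,\infty].
\end{equation}

\begin{lemma}\label{lem:product}
Let $\mu\neq0$ and $x>a\ge0$. For almost every $y>a$,
\begin{equation}\label{eq:product}
p_a^{(\mu)}(t,x,y)=\left(\frac yx\right)^{\mu+1/2}g(t,x,y)\,
\phi_{1/2}\left(\frac{(x-a)(y-a)}t\right)F_a(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:ac}, translate the Brownian path by $-a$, and apply
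\eqref{eq:ac} again with index $1/2$ and starting point $x-a$. For Borel
$f\ge0$ this shows that $\ex_x^{(\mu)}[T_a>t;\,f(R_t)]$ equals
\[
\ex_{x-a}^{(1/2)}\left[f(a+R_t)\left(\frac{a+R_t}x\right)^{\mu+1/2}
\frac{x-a}{R_t}\exp\left(-\gamma\int_0^t\frac{ds}{(a+R_s)^2}\right)\right].
\]
Now condition on $R_t=y-a$ and note that, by \eqref{eq:free2},
\[
\frac{x-a}{y-a}\,p^{(1/2)}(t,x-a,y-a)
=g(t,x,y)\,\phi_{1/2}\left(\frac{(x-a)(y-a)}t\right).\qedhere
\]
\end{proof}

\section{Estimates far from the boundary}\label{sec:far}

A bridge whose endpoints are much larger than $a$ is unlikely to visit $a$,
however long it lasts.

\begin{proposition}\label{prop:far}
If $\mu>0$ and $x,y>a>0$, then
\[
1-\left(\frac{2a}x\right)^{2\mu}-\left(\frac{2a}y\right)^{2\mu}
\le\frac{p_a^{(\mu)}(t,x,y)}{p^{(\mu)}(t,x,y)}\le1.
\]
\end{proposition}

\begin{proof}
For almost every $y$ the quotient is the probability that the bridge $X$ of
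index $\mu$ from $x$ to $y$ avoids $a$. Let $Z_s=\big((t-s)/X_s\big)^{2\mu}$
for $s<t$. It\^o's formula, \eqref{eq:sde} and \eqref{eq:drift} give
\begin{align*}
\frac{dZ_s}{Z_s}
&=-\frac{2\mu}{t-s}\,ds-\frac{2\mu}{X_s}\,dX_s+\frac{\mu(2\mu+1)}{X_s^2}\,ds\\
&=-\frac{2\mu}{X_s}\left(dB_s+\frac y{t-s}\,
\frac{I_{\mu+1}(X_sy/(t-s))}{I_\mu(X_sy/(t-s))}\,ds\right).
\end{align*}
So $Z$ is a positive local supermartingale, hence a supermartingale, and
$Z_0=(t/x)^{2\mu}$. If $X_s=a$ for some $s\le t/2$, then
$Z_s\ge(t/(2a))^{2\mu}$. By the maximal inequality this happens with
probability at most $(2a/x)^{2\mu}$. The same bound for the reversed bridge
shows that $X$ visits $a$ during $[t/2,t]$ with probability at most
$(2a/y)^{2\mu}$.
\end{proof}

\section{Estimates up to the boundary}\label{sec:all}

Raising both endpoints of a three-dimensional Bessel bridge by $h$ raises the
whole path, but by no more than $h$.

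\begin{lemma}\label{lem:coupling}
Let $x,y,h>0$. Almost surely,
\[
\rho_s^{x,y}\le\rho_s^{x+h,\,y+h}\le h+\rho_s^{x,y},\qquad 0\le s<t.
\]
\end{lemma}

\begin{proof}
Write $b=b_{1/2}$ and $v=ry/\tau$. From \eqref{eq:phi}, \eqref{eq:free2} and
the first equality in \eqref{eq:drift},
\[
b(\tau,r,y)=\frac{y-r}\tau+\frac1r\cdot\frac{2v}{e^{2v}-1}
=-\frac r\tau+\frac{v\coth v}r.
\]
On $(0,\infty)$ the function $2v/(e^{2v}-1)$ is positive and decreasing, while
$v\coth v$ is strictly increasing. The two expressions for $b$ therefore give,
respectively,
\begin{equation}\label{eq:order}
b(\tau,r+h,y+h)<b(\tau,r,y)\qquad\text{and}\qquad b(\tau,r,y+h)>b(\tau,r,y).
\end{equation}
The Brownian motion cancels in $D_s=\rho_s^{x+h,y+h}-\rho_s^{x,y}$. Thus $D$ is
continuously differentiable on $[0,t)$, with $D_0=h$ and
\[
D_s'=b(t-s,\rho_s^{x,y}+D_s,y+h)-b(t-s,\rho_s^{x,y},y).
\]
By \eqref{eq:order}, $D_s'<0$ whenever $D_s=h$, and $D_s'>0$ whenever $D_s=0$.
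Hence $D$ cannot leave $[0,h]$.
\end{proof}

\begin{proposition}\label{prop:between}
Let $x,y>a>0$ and $h>0$. If $\gamma\ge0$, then
\[
F_0(x,y)\le F_a(x,y)\le F_a(x+h,y+h).
\]
If $\gamma\le0$, both inequalities are reversed.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:coupling} to the endpoints $x-a$ and $y-a$, once with the
shift $a$ and once with the shift $h$. This gives
\[
\rho_s^{x,y}\le a+\rho_s^{x-a,\,y-a}\le a+\rho_s^{x+h-a,\,y+h-a},
\qquad 0\le s<t.
\]
By \eqref{eq:F}, the three quantities in the statement are the means of
$\exp(-\gamma\int_0^t w_s^{-2}ds)$ evaluated at these three paths $w$. This
functional is nondecreasing in the positive path $w$ if $\gamma\ge0$, and
nonincreasing if $\gamma\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x>a>0$. All relations below are meant for almost every $y>a$. By
\eqref{eq:product} and \eqref{eq:phi}, we have to show that
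\begin{equation}\label{eq:goal}
F_a(x,y)\stackrel{\mu}{\approx}\left(1\wedge\frac{xy}t\right)^{|\mu|-1/2}.
\end{equation}
Since $F_a$ depends on $\mu$ only through $\mu^2$, we may assume that $\mu>0$.

Comparing \eqref{eq:product} for $a=0$ with \eqref{eq:free2}, we obtain
\[
F_0(x,y)=\frac{\phi_\mu(xy/t)}{\phi_{1/2}(xy/t)}
\stackrel{\mu}{\approx}\left(1\wedge\frac{xy}t\right)^{\mu-1/2}.
\]
Next let $L=2^{1+1/\mu}$, $x'=x+La$ and $y'=y+La$. Dividing \eqref{eq:product}
by \eqref{eq:free2} at the point $(x',y')$, we obtain
\[
F_a(x',y')=\frac{p_a^{(\mu)}(t,x',y')}{p^{(\mu)}(t,x',y')}\cdot
\frac{\phi_\mu(x'y'/t)}{\phi_{1/2}\big((x'-a)(y'-a)/t\big)}
\stackrel{\mu}{\approx}\left(1\wedge\frac{xy}t\right)^{\mu-1/2}.
\]
Indeed, $(2/L)^{2\mu}=1/4$, so the first fraction lies in $[1/2,1]$ by
Proposition~\ref{prop:far}. The second is estimated by \eqref{eq:phi}, because
\[
xy\le(x'-a)(y'-a)\le x'y'\le(1+L)^2xy.
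\]
By Proposition~\ref{prop:between} with $h=La$, the number $F_a(x,y)$ lies
between $F_0(x,y)$ and $F_a(x',y')$. This proves \eqref{eq:goal}, and
continuity in $y$ extends \eqref{eq:main} to every $y>a$.
\end{proof}

\end{document}
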